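\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\R}{{\bf R}}
\newcommand{\T}{{\bf T}}
\newcommand{\Z}{{\bf Z}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Exp}{Exp}
\def\phi{\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\title{ANALYTICITY OF FLUID PARTICLE TRAJECTORIES\\ BY COUNTING TERMS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This note contains a short proof that the particles of an ideal incompressible fluid move analytically in time, even when the velocity has only finite smoothness in space. Let $M$ be a compact connected region with analytic (possibly empty) boundary in an analytic Riemannian manifold of dimension $n\ge2$. Thus $M$ may be a closed manifold or a bounded domain in $\R^n$; the basic example is the flat torus $\T^n=\R^n/2\pi\Z^n$. The velocity $u$ is tangent to $\pa M$ and obeys the Euler equations
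\begin{equation}\label{euler}
\pa_tu+\nabla_uu+\nabla p=0,\qquad \dive u=0.
\end{equation}
Fix a real number $s>\frac n2+1$. By the classical local theory (see \cite{EM}, \cite[Ch.~17]{Ta}), an initial velocity $u_0\in H^s$ gives rise to a solution
\begin{equation}\label{class}
u\in C(I;H^s)\cap C^1(I;H^{s-1})
\end{equation}
on an open interval $I\ni0$. Below, $u$ is any solution of this class. The particle starting at $x_0$ moves according to
\begin{equation}\label{traj}
\dot x(t)=u(x(t),t),\qquad x(0)=x_0.
\end{equation}

\begin{theorem}\label{main}
Every trajectory $x(t)$ is real-analytic on the whole interval $I$.
\end{theorem}

This is the main theorem of Shnirelman's paper \cite{Sh}, where the proof is written for $\T^3$. In the whole space the result goes back to Serfati \cite{Se} and Gamblin \cite{Ga}, after Chemin \cite{Ch} had obtained $C^\infty$ regularity. The known proofs are of three kinds. The first solves an analytic differential equation for the flow map in a Banach space \cite{Se,Sh,In,He}. The second studies the Taylor coefficients of the flow map \cite{FZ,ZF,CVW,BF}. Its most elementary version, which is the simplest earlier proof known to us and also admits H\"older data, is that of Frisch and Zheligovsky \cite{FZ,ZF}. They derive a recurrence from the Cauchy invariants and the Jacobian condition, majorize it by a root of a cubic equation, verify that the resulting series is a solution, and identify it with the given flow by uniqueness. The third kind estimates the iterated material derivatives $D^ku$, where
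\[
D=\pa_t+u\cdot\nabla .
\]
This is done with singular integrals in \cite{Ch,Ga}, and with div--curl systems in the work of Kato \cite{Ka} on smoothness and of Glass, Sueur and Takahashi \cite{GST} on analyticity. The last paper is the closest to ours. It obtains an estimate of the form \eqref{est} below by bounding the coefficients in formulas for $\dive D^ku$ and $\operatorname{curl}D^ku$, and then closing a weighted induction over all lower orders.

Our proof is also of the third kind, but it has no recursive inequality to solve. The observation is that the expressions built from $u$ by means of $\pa_j$, multiplication and $\Delta^{-1}\pa_j$ form a class which is {\it closed} under $D$. When $D$ acts on an expression of degree $d$ in $u$, it produces $O(d)$ expressions of degree $d+1$. Hence $D^ku$ consists of at most $C^kk!$ terms, each of at most exponential size, and this is analyticity. We need neither Lagrangian coordinates nor the vorticity, and no fixed point, majorant, smallness condition or uniqueness theorem. On the torus the only facts from analysis are that $H^{s-1}$ is an algebra and embeds in the continuous functions.

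Both ingredients have precedents. Formulas for the commutator of $D$ with $\Delta^{-1}$ are used in free boundary problems \cite{SZ}, and expanding the powers of a derivation into trees is an idea of Cayley \cite{Ca}. We have not seen them combined to prove Theorem~\ref{main}. Section~2 gives the complete proof for $\T^n$, together with the analyticity of the exponential map proved in \cite{Sh}. Section~3 carries the same count over to every $M$.

\section{Proof of analyticity on the torus}

Let $M=\T^n$. We use the norms $\|f\|_r^2=\sum_{\xi\in\Z^n}\max(1,|\xi|)^{2r}|\hat f(\xi)|^2$. The norm of a vector field is the largest norm of its components.

\begin{theorem}\label{quant}
There are a constant $C=C(n,s)$ and $(k+1)$-linear maps $P_k:(H^s)^{k+1}\to H^s$ of norm at most $C^kk!$, $k\ge0$, such that for every solution $u$ the field $D^ku$ is of class $C^1$ in $(x,t)$ and equals $P_k(u,\dots,u)$. In particular,
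\begin{equation}\label{est}
\|D^ku(t)\|_s\le C^k\,k!\,\|u(t)\|_s^{k+1},\qquad t\in I.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} for $M=\T^n$]
By the chain rule, $x^{(k+1)}(t)=(D^ku)(x(t),t)$. By \eqref{est} and the Sobolev embedding, on each compact subinterval of $I$ we have $|x^{(k+1)}|\le R^{k+1}k!$ with $R$ independent of $k$. Taylor's formula now shows that $x(t)$ is analytic.
\end{proof}

For a small divergence free field $v\in H^s$, the solution with $u_0=v$ exists on $[0,1]$. The geodesic exponential $\Exp(v)$ is the map $x_0\mapsto x(1)$.

\begin{corollary}
The map $v\mapsto\Exp(v)-Id\in H^s$ is real-analytic near $v=0$, and
\[
\Exp(v)=Id+\sum_{k\ge0}\frac{P_k(v,\dots,v)}{(k+1)!}.
\]
\end{corollary}

\begin{proof}
This power series converges in $H^s$ for $\|v\|_s<1/C$. Its value at $x_0$ is the Taylor series of $x(t)$ about $0$, evaluated at $t=1$. That Taylor series has radius greater than $1$, and $x(t)$ is analytic on $[0,1]$, so the sum is $x(1)$.
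\end{proof}

We turn to the proof of Theorem \ref{quant}. Let $K_j=\Delta^{-1}\pa_j$ be the Fourier multiplier equal to $-i\xi_j/|\xi|^2$ for $\xi\ne0$ and to $0$ for $\xi=0$. Then
\begin{equation}\label{basic}
\|\pa_jf\|_{s-1}\le\|f\|_s,\quad \|K_jg\|_s\le\|g\|_{s-1},\quad
\|gh\|_{s-1}\le A\|g\|_{s-1}\|h\|_{s-1}.
\end{equation}
The first two inequalities are evident, and the third is the algebra property of $H^{s-1}$, valid since $s-1>n/2$. All our functions will lie in the spaces
\[
E=C(I;H^s)\cap C^1(I;H^1),\qquad F=C(I;H^{s-1})\cap C^1(I;L^2).
\]
We have $u_i\in E$, $\pa_jE\subset F$ and $K_jF\subset E$. Since $H^{s-1}\subset H^1\cap L^\infty$, the space $F$ is an algebra, and $D:F\to C(I;L^2)$ satisfies the Leibniz rule. Repeated indices $a,b$ are summed.

\begin{lemma}\label{rules}
For $f\in E$ and $g\in F$,
\begin{align}
Du_i&=K_i(\pa_au_b\,\pa_bu_a),\label{r1}\\
D\pa_jf&=\pa_jDf-\pa_ju_a\,\pa_af,\label{r2}\\
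DK_jg&=K_jDg-K_a(\pa_ju_a\,g)+K_a\big((\pa_au_b+\pa_bu_a)\,\pa_bK_jg\big).\label{r3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{euler}, $Du_i=-\pa_ip=-K_i\Delta p$, and the divergence of \eqref{euler} is $-\Delta p=\pa_au_b\,\pa_bu_a$. This gives \eqref{r1}. Formula \eqref{r2} is the product rule.

For \eqref{r3}, put $\phi=K_jg$ and $W_a=\pa_a\phi-\delta_{aj}g$. Both $W$ and $u$ are divergence free, so
\[
V_a:=DW_a-W_b\,\pa_bu_a=\pa_tW_a+\pa_b(u_bW_a-W_bu_a).
\]
The last bracket is antisymmetric in $a,b$. Hence $\pa_aV_a=0$, that is, $K_aV_a=0$. On the other hand, by \eqref{r2},
\[
V_a=\pa_aD\phi-\delta_{aj}Dg+\pa_ju_a\,g-(\pa_au_b+\pa_bu_a)\,\pa_b\phi .
\]
Apply $K_a$ and sum. Since $D\phi=\pa_t\phi+\pa_b(u_b\phi)$ has mean zero, $K_a\pa_aD\phi=D\phi$, and we get \eqref{r3}.
\end{proof}

We define formal expressions called {\it words}. Each of $u_1,\dots,u_n$ is a word. If $w_1,\dots,w_m$ are words and $m\ge2$, then so is
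\begin{equation}\label{word}
w=K_j(\pa_{i_1}w_1\cdots\pa_{i_m}w_m)
\end{equation}
for any choice of the indices. The {\it length} of a word is the number of its letters $u,\pa,K$, and its {\it degree} is the number of its letters $u$. By induction, using \eqref{basic}, a word $w$ of degree $d$ has length at most $4d-3$, represents a function in $E$, and satisfies
\begin{equation}\label{size}
\|w\|_s\le A^{d-1}\|u\|_s^d .
\end{equation}
In the same way, if the $d$ letters $u$ are replaced by $d$ independent fields, $w$ becomes a $d$-linear map on $H^s$ of norm at most $A^{d-1}$.

\begin{lemma}\label{count}
If $w$ is a word of degree $d$ and length $\ell$, then $Dw$ is a sum, with signs $\pm$, of at most $3n^2\ell$ words of degree $d+1$.
\end{lemma}

\begin{proof}
For $w=u_i$ this is \eqref{r1}. Let $w=K_jg$ be the word \eqref{word}, and suppose the lemma holds for $w_1,\dots,w_m$, of lengths $\ell_1,\dots,\ell_m$. By \eqref{r3}, the Leibniz rule and \eqref{r2},
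\begin{align*}
Dw={}&\sum_{r=1}^mK_j\Big(\big(\pa_{i_r}Dw_r-\pa_{i_r}u_a\,\pa_aw_r\big)\prod_{q\ne r}\pa_{i_q}w_q\Big)\\
&-K_a(\pa_ju_a\,g)+K_a\big((\pa_au_b+\pa_bu_a)\,\pa_bw\big).
\end{align*}
Once each $Dw_r$ is expanded, every term is, up to sign, a word of degree $d+1$. The number of terms is at most
\[
\sum_{r=1}^m(3n^2\ell_r+n)+n+2n^2\le3n^2\Big(\sum_{r=1}^m\ell_r+m+1\Big)=3n^2\ell.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{quant}]
By Lemma \ref{count}, $D$ turns a word of degree $d$ into at most $12n^2d$ words of degree $d+1$. So $D^ku_i$ is a signed sum of at most $(12n^2)^kk!$ words of degree $k+1$, the same for all solutions. This sum defines the $i$-th component of $P_k$, and \eqref{size} gives the required bound with $C=12n^2A$. Finally, $D^ku$ and $D^{k+1}u$ belong to $C(I;H^s)$. Therefore $\nabla D^ku$ and $\pa_tD^ku=D^{k+1}u-u\cdot\nabla D^ku$ are continuous, and $D^ku\in C^1$.
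\end{proof}

This completes the proof on the torus.

\section{Proof of analyticity on manifolds and domains}

For a general $M$ the words must also contain analytic coefficients, and $\Delta^{-1}$ needs boundary conditions. We write $Y\cdot Z$ for the metric, $\nabla Y$ for the endomorphism $V\mapsto\nabla_VY$, $\nabla Y^*$ for its adjoint, and $\mu g$ for the mean value of $g$. ``Tangent'' means tangent to $\pa M$. The spaces $E$ and $F$ are defined as before, and both are algebras. We use three classical facts.

(i) The ambient manifold has an analytic embedding $(y_1,\dots,y_N)$ in some $\R^N$ \cite{Gr}. The endomorphism $G=\nabla y_a\otimes\nabla y_a$ is then positive definite, and the analytic fields $Z_j=G^{-1/2}\nabla y_j$ satisfy $V=(V\cdot Z_a)Z_a$ for all $V$. We call $V_j=V\cdot Z_j$ the components of $V$, and put $\pa_j=Z_j\cdot\nabla$. For a domain in $\R^n$ one can take the usual components and derivatives.

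(ii) A harmonic function with analytic boundary values is analytic up to $\pa M$ \cite{MN}. Extending the components of the unit normal harmonically, we get an analytic field $\nu$ on $M$ which is the unit normal on $\pa M$.

(iii) For a field $V\in L^2$, let $\nabla KV$ and $\nabla K^0V$ be its orthogonal projections on $\nabla H^1$ and $\nabla H^1_0$, where $\mu KV=0$ and $K^0V\in H^1_0$. Thus
\begin{equation}\label{inv}
K\nabla\phi=\phi-\mu\phi\quad(\phi\in H^1),\qquad K^0\nabla\phi=\phi\quad(\phi\in H_0^1).
\end{equation}
The operators $K$ and $K^0$ solve the Neumann and Dirichlet problems for $\Delta\phi=\dive V$. They are bounded from $L^2$ to $H^1$ and, by elliptic regularity \cite[Ch.~5]{Ta}, from $H^{s-1}$ to $H^s$. We put $K_jg=K(gZ_j)$ and $K^0_jg=K^0(gZ_j)$.

If $\pa M$ is empty, we set $\nu=0$ and omit $K^0$.

For fields $Z\in C^1$ and $Y\in H^1$, let $B(Z,Y)=[Z,Y]-(\dive Y)Z+(\dive Z)Y$. For every smooth function $\psi$,
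\[
B(Z,Y)\cdot\nabla\psi=\dive\big((Y\cdot\nabla\psi)Z-(Z\cdot\nabla\psi)Y\big).
\]
Integrating over $M$, we find
\begin{equation}\label{B}
K^0B(Z,Y)=0;\qquad KB(Z,Y)=0\ \text{ if $Z$ and $Y$ are tangent.}
\end{equation}

\begin{lemma}\label{rules2}
Let $f\in E$, $g\in F$, and let $L$ be $K$ or $K^0$. Then
\begin{gather*}
D\pa_jf=\pa_jDf+[u,Z_j]\cdot\nabla f,\qquad D\mu g=\mu Dg,\\
DL_jg=L_jDg+L\big(g[u,Z_j]+(\nabla u+\nabla u^*)\nabla L_jg\big).
\end{gather*}
\end{lemma}

\begin{proof}
The first formula is the definition of the bracket. The second holds because $u$ is tangent and divergence free, so that $\mu(u\cdot\nabla g)=0$. For the third, put $\phi=L_jg$ and $W=\nabla\phi-gZ_j$. The field $W\in H^1$ is divergence free, and it is tangent if $L=K$. By \eqref{B}, $L$ annihilates
\[
[u,W]=\nabla(u\cdot\nabla\phi)-(\nabla u+\nabla u^*)\nabla\phi-(u\cdot\nabla g)Z_j-g[u,Z_j].
\]
The function $u\cdot\nabla\phi$ has mean zero, and it vanishes on $\pa M$ if $L=K^0$. So $L\nabla(u\cdot\nabla\phi)=u\cdot\nabla\phi$ by \eqref{inv}. It remains to add $\pa_t\phi=L_j\pa_tg$.
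\end{proof}

Let $\mathcal C$ be a finite set of analytic functions on $M$, to be chosen below. The letters are now $u_j,\pa_j,K_j,K_j^0,\mu$, each of length $1$, and the {\it coefficients}
\[
c_{j_1\dots j_m}=\frac1{m!}\,\pa_{j_1}\cdots\pa_{j_m}c\qquad(c\in\mathcal C,\ m\ge0),
\]
of length $m+1$. We define words and monomials together. A {\it monomial} is a product of factors of the form $w$ or $\pa_jw$, where $w$ is a word. A {\it word} is a letter $u_j$, a coefficient, a product of words, or one of $K_jg$, $K^0_jg$, $\mu g$, where $g$ is a monomial. The length of an expression is the total length of its letters. Words lie in $E$, and monomials in $F$.

Tensor formulas are put in this form by means of
\[
V=V_aZ_a,\qquad\nabla w=(\pa_aw)Z_a,\qquad\nabla V=(\pa_bV_a)\,Z_a\otimes Z_b+V_a\nabla Z_a .
\]
We let $\mathcal C$ consist of the $y_j$ and of the analytic factors (signs included) which appear when the formulas of Lemma \ref{rules2} and of the next proof are written out in this way. There are finitely many of them, and they depend only on the metric, the $Z_j$ and $\nu$.

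\begin{lemma}\label{press}
Each $Du_j$ is a finite sum of words.
\end{lemma}

\begin{proof}
Normalize $\mu p=0$. Since $\pa_tu$ is orthogonal to gradients, $p=-K(\nabla_uu)$ is a sum of words. So is $h=u\cdot\nabla_u\nu$. On $\pa M$, differentiating $u\cdot\nu=0$ in $t$ and along $u$ gives $\nabla p\cdot\nu=-\nabla_uu\cdot\nu=h$. Hence the field $Y=\nabla p-h\nu\in H^1$ is tangent. Its components are sums of monomials, and the same holds for
\[
\dive Y=-\tr\big((\nabla u)^2\big)-\Ric(u,u)-\dive(h\nu),\qquad
\nabla Y^*-\nabla Y=\nabla(h\nu)-\nabla(h\nu)^* .
\]
Here we used the divergence of \eqref{euler} and the symmetry of the Hessian of $p$. For any analytic field $Z$,
\begin{equation}\label{S}
\nabla(Z\cdot Y)=(\nabla Z^*)Y+(\nabla Y^*)Z=B(Z,Y)+S(Z),
\end{equation}
where
\[
S(Z)=(\nabla Z+\nabla Z^*-\dive Z)\,Y+(\nabla Y^*-\nabla Y+\dive Y)\,Z .
\]
By the above, the components of $S(Z)$ are sums of monomials.

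Write $Z_j=Z'+Z''$ with $Z''=(Z_j\cdot\nu)\nu$. Then $Z'$ is tangent, and $Z''\cdot Y=0$ on $\pa M$. Apply $K$ to \eqref{S} with $Z=Z'$, and $K^0$ to \eqref{S} with $Z=Z''$. By \eqref{inv} and \eqref{B},
\[
Y_j=KS(Z')+\mu(Z'\cdot Y)+K^0S(Z'').
\]
This is a sum of words, and hence so is $Du_j=u\cdot\nabla_uZ_j-h\nu_j-Y_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
There is a constant $\gamma\ge1$ such that $D$ turns a word (a monomial) of length $\ell$ into a sum of at most $\gamma\ell$ words (monomials) of length at most $\ell+\gamma$. This follows by induction on the construction. For $u_j$ it is Lemma \ref{press}. For a coefficient,
\[
Dc_{j_1\dots j_m}=(m+1)\,u_a\,c_{aj_1\dots j_m}
\]
is a sum of $N(m+1)$ words of length $m+3$. For products we use the Leibniz rule. Finally, applying one of $\pa_j,K_j,K_j^0,\mu$ to an expression adds $1$ to its length. By Lemma \ref{rules2}, it adds to the derivative a bounded number of new terms, each containing the old expression exactly once and further letters of bounded total length.

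Consequently $D^ky_j$ is a sum of at most
\[
\prod_{i=0}^{k-1}\gamma(1+\gamma i)\le\gamma^{2k}k!
\]
words of length at most $1+\gamma k$. As on the torus, it is of class $C^1$ in $(x,t)$.

It remains to bound a single word. Cover $M$ by finitely many coordinate patches such that the $Z_j$ and all $c\in\mathcal C$ have bounded holomorphic extensions to their complex $2\delta$-neighborhoods. Apply Cauchy's inequality $m$ times, shrinking the neighborhood by $\delta/m$ each time. On the $\delta$-neighborhoods we get
\[
|c_{j_1\dots j_m}|\le C_1(C_1m/\delta)^m/m!\le C_1(C_1e/\delta)^m,
\]
whence $\|c_{j_1\dots j_m}\|_s\le C_2^{m+1}$. Now $H^s$ and $H^{s-1}$ are algebras, and the operators $\pa_j:H^s\to H^{s-1}$ and $K_j,K^0_j,\mu:H^{s-1}\to H^s$ are bounded. So on a compact subinterval of $I$ there is $R\ge1$ such that every word of length $\ell$ has $H^s$ norm at most $R^\ell$. On that subinterval,
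\[
\Big|\frac{d^k}{dt^k}\,y_j(x(t))\Big|=\big|(D^ky_j)(x(t),t)\big|\le C_3\,\gamma^{2k}R^{1+\gamma k}\,k! .
\]
Thus all the functions $y_j(x(t))$ are analytic. Since the $y_j$ define an analytic embedding, $x(t)$ is analytic.
\end{proof}

\bigskip

{\bf Remarks.} (1) The count in Section 2 does not involve the norm, which enters only through \eqref{basic}. Up to constants, these inequalities also hold for the pair $C^{1,\alpha}$, $C^{0,\alpha}$ with $0<\alpha<1$, by Schauder's estimate. Hence the solutions \eqref{class} on $\T^n$ also satisfy \eqref{est} with the $C^{1,\alpha}$ norm on both sides, for $\alpha<s-1-n/2$.

(2) The roles of the dimension and of the boundary are raised in \cite[Problem 12]{KMS}. The proof above works in every dimension, but analyticity of the boundary cannot be dropped. In a smooth bounded plane domain, let $\Delta\psi=1$ with $\psi=0$ on $\pa M$. Then $u=\nabla^\perp\psi$ is a stationary solution, and by Hopf's lemma it has no zeros on $\pa M$. Each boundary component is therefore a regularly parametrized trajectory, and the conclusion of Theorem~\ref{main} forces $\pa M$ to be analytic.

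\end{document}
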